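# The capacity of slow-fading multiple access with local channel knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sreekumar, Dey and Pillai found the capacity of the block-fading Gaussian multiple access channel when each user knows only its own gain and every transmitted bit must be decoded. They left open what can be achieved without the decoding restriction. We remove it and prove three results against arbitrary codes.

1. For two users and general independent fading, we determine the expected sum capacity up to an error that vanishes at high SNR. It is the mean full-information sum rate, conditioned on the two gains lying on the same side of their medians.
2. For any number of users with symmetric on–off fading, we determine the sum capacity exactly above an explicit SNR. It was previously known to within one bit.
3. For two users and arbitrary state sets, we determine the whole capacity region, exactly in the linear deterministic model and to within $O(\log\log \mathrm{SNR})$ in the Gaussian model.

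## 1. The problem and previous work

Logarithms are natural, and $C(x)=\frac12\log(1+x)$. In a block of length $n$ the receiver observes
$$Y=X_1+\dots+X_N+Z,\qquad Z\sim\mathcal N(0,I_n).$$
Here $X_i$ is the signal of user $i$ as received. User $i$ has a state $S_i$, which is constant during the block and known only to that user and the receiver. In state $s_i$ the signal satisfies $E\|X_i\|^2\le n g_i(s_i)$. Put $G_i=g_i(S_i)$. For a fading coefficient $H_i$ and a power law $P_i(\cdot)$, we have $S_i=H_i$ and $G_i=H_i^2P_i(H_i)$.

Each user maps its state and its own independent fair bits to $X_i$. For each state vector $s$, a code specifies which bits of each user the receiver must recover. Let $r_i(s)$ be the number of these bits times $(\log 2)/n$. The error probability must tend to zero as $n\to\infty$, uniformly in $s$.

The **capacity region** is the set of rate functions $(r_i(\cdot))$ achievable in the limit. The **expected sum capacity** $T$ is the supremum of the limiting values of $E\sum_i r_i(S)$. This model includes outage-free coding, coding with outage, layering and partial decoding.

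The best previous results are as follows.

**Outage-free coding.** This restriction was introduced in [1], solved for identical fading laws in [2], and solved for arbitrary independent laws in [3]. If $q_i$ is the quantile function of $G_i$, the outage-free sum capacity is
$$T_{\rm safe}=\int_0^1 C\Big(\sum_i q_i(u)\Big)\,du .$$
The conclusion of [3] poses the problem of allowing outage.

**Ergodic coding.** Coding across blocks gives $T_{\rm erg}=E\,C(\sum_iG_i)$ [4]. Thus $T_{\rm safe}\le T\le T_{\rm erg}$.

**Layered coding.** Zohdy, Tajer and Shamai [5] give layered inner bounds, outer bounds and partial characterizations for two users with finitely many states. See also the survey [6].

**On–off fading.** Minero, Franceschetti and Tse [7] found the two-user region exactly in the deterministic model, and within $\sqrt3/2$ bit in the Gaussian model. For $N$ symmetric Gaussian users they found $T$ within one bit.

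To my knowledge, the constant term of $T$ at high SNR was unknown even for two Rayleigh-faded users, and the gap in [7] had not been closed.

## 2. Results

### Two users with general fading

Let $S_1,S_2$ be independent, with $E\,C(G_i)<\infty$, and let $m_i$ be a median of $G_i$. Put $\sigma_i=1$ if $G_i>m_i$ and $\sigma_i=-1$ if $G_i<m_i$. Break ties by independent coins so that each $\sigma_i$ is a fair sign. Define
$$\boxed{M=E\big[\,C(G_1+G_2)\ \big|\ \sigma_1=\sigma_2\,\big].}$$

For any joint state law $\mu$, independent or not, also define
$$M_K=\inf\{E_\nu\, C(G_1+G_2):\ \nu\text{ has the same marginals as }\mu,\ \ \nu\le K\mu\}.$$

**Theorem 1.** Let $N=2$.

**(a)** For independent states, $T\le M=M_2$ at every SNR. If $L=C(m_1+m_2)>0$ and $\ell_i=1+|C(G_i)-L|$, then
$$T\ \ge\ M-\frac{110\,E(\ell_1^2+\ell_2^2)}{L}.$$

**(b)** Let $H_1,H_2$ be independent with $E(\log H_i^2)^2<\infty$. With constant transmit power $P\to\infty$,
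$$T=M-O(1/\log P).$$
With power control, taking suprema over all power laws with $E P_i(H_i)\le P$,
$$\sup T=\sup M-O\big((\log\log P)^2/\log P\big).$$

**(c)** For correlated states, $T\le M_2$ at every SNR. If there are finitely many states, all with nonzero gain, then $T=M_2-O(1/\log P)$ with constant power $P$.

For independent fading, the three capacities are therefore values of one transport problem. Ergodic coding corresponds to $K=1$, outage-free coding to no density constraint, and unrestricted within-block coding at high SNR to $K=2$. Density-constrained transport, including a checkerboard optimizer for $K=2$, was studied by Korman and McCann [8].

Part (b) covers Rayleigh, Rician, Nakagami and log-normal fading. For two unit-power Rayleigh links with constant transmit power, each capacity is $\frac12\log(cP)+o(1)$:

| | Outage-free [3] | Capacity $T$ | Ergodic |
|---|---|---|---|
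| $c$ | $1.123$ | $\mathbf{1.293}$ | $1.526$ |

The middle entry is given by $\log c=2\psi(0)-2\psi(\log2)+\psi(2\log 2)$, where $\psi(z)=\int_0^\infty ue^{-u}\log(z+u)\,du$.

If each $G_i$ takes two equiprobable values, then $M=T_{\rm safe}$. In that case (a) shows that the scheme of [3] is optimal among all codes at every SNR.

### Any number of users with on–off fading

Let each user be active independently with probability $p\in(0,1)$. Its received power is $P$ when active and $0$ otherwise. Put $f_j=\Pr\{\mathrm{Bin}(N-1,p)=j\}$. For $1\le j\le N$, put
$$F_j=f_0+\dots+f_{j-1},\qquad w_j=F_j/j,\qquad \kappa_j=jf_j/F_j .$$
Let $k$ be the least $j$ with $\kappa_j<1$. It exists because $\kappa_N=0$.

**Theorem 2.** If $k=N$, or if $1+kP\ge e\cdot4^{1/(1-\kappa_k)}$, then
$$\boxed{T=\frac{Np}{k}\,\Pr\{\mathrm{Bin}(N-1,p)\le k-1\}\;C(kP).}$$

This rate is achieved by the single-layer scheme of [7]. The converse is the new part.

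If $Np<1$, then $k=1$ and the formula reads $T=Np(1-p)^{N-1}C(P)$, which is the throughput of slotted ALOHA. In particular, **slotted ALOHA is exactly optimal in this model for every $N$ whenever $Np\le\frac12$ and $P\ge43$** (about 16.3 dB).

Some SNR threshold is necessary. For $N=2$ and $p<\frac12$, ours is $1+P\ge 2e\cdot2^{1/(1-2p)}$. The formula can hold only if it is at least $T_{\rm safe}=pC(2P)$. As $p\uparrow\frac12$, this forces $1+P\ge(1-o(1))2^{1/(1-2p)}$. So in this limit the threshold is sharp up to a factor $2e$.

### The whole two-user region

Let $\mathcal O$ be the set of pairs $(r_1,r_2)$ for which there are functions $R_i(s_i)\in[0,C(g_i(s_i))]$ such that, in every state pair,
$$r_1\le\min\{R_1,\ C(g_1+g_2)-R_2\},\qquad r_2\le\min\{R_2,\ C(g_1+g_2)-R_1\}.\tag{1}$$

In the linear deterministic model [9], user $i$ controls the lowest $n_i(s_i)$ binary levels. The receiver sees the levelwise sum modulo 2.

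**Theorem 3.** Let the state sets be arbitrary.

**(a)** The deterministic capacity region, in bits, is exactly $\mathcal O$, with $C(g_i)$ replaced by $n_i$ and $C(g_1+g_2)$ by $\max(n_1,n_2)$.

**(b)** The Gaussian capacity region is contained in $\mathcal O$. Suppose all $g_i(s_i)\le\Gamma$, where $\Gamma\ge3$. For every $(r_1,r_2)\in\mathcal O$, the rates $(r_i-2\log\log\Gamma-c_0)^+$ are achievable simultaneously in all state pairs. The constant $c_0$ is absolute.

The gap does not depend on the number of states. Since the theorem is pointwise in the state, it applies to every joint fading law on these states.

## 3. A two-user outer bound

The following lemma is a mutual-information form of the genie argument in [7]. Write $C_{12}=C(g_1+g_2)$.

**Lemma 4.** For a code with error probability at most $\varepsilon$, let $R_i(s_i)=\frac1nI(X_i;X_i+Z)$, evaluated in state $s_i$. Then $0\le R_i\le C(g_i)$ and
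$$(1-\varepsilon)r_1-\frac{\log 2}{n}\le\min\{R_1,\ C_{12}-R_2\}.$$
The symmetric bound holds for $r_2$.

*Proof.* By Fano's inequality and data processing, the left side is at most $I(X_1;Y)/n$. The inputs are independent, so $I(X_1;Y)\le I(X_1;Y|X_2)=nR_1$. Also,
$$I(X_1;Y)=I(X_1,X_2;Y)-I(X_2;Y|X_1)\le nC_{12}-nR_2.\qquad\square$$

The two bounds add up to $C_{12}-|C_{12}-R_1-R_2|$. Let $\nu=\zeta\mu$ have the same marginals as $\mu$, with $0\le\zeta\le2$. Then
$$E\big[C_{12}-|C_{12}-R_1-R_2|\big]\le E\big[C_{12}+(\zeta-1)(C_{12}-R_1-R_2)\big]=E_\nu C_{12},$$
because each $R_i$ depends on only one state. Hence
$$T\le M_2.\tag{2}$$

## 4. Proof of Theorem 1

The outer bound indicates what a code must do. When the offered rate $R_1+R_2$ exceeds $C_{12}$ by $d$, each user should lose only $d$. We arrange for the users to collide on a fraction $d/L$ of the block, although neither user knows $d$.

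### 4.1 Factoring the overload

Write $a,b$ for the values of $G_1,G_2$. Define
$$x=C(a+m_2)-L,\qquad y=C(m_1+b)-L,\qquad d=L+x+y-C_{12}.$$
Direct calculation gives
$$d=-\frac12\log\Big(1-\frac{(a-m_1)(b-m_2)}{(1+a+m_2)(1+m_1+b)}\Big).\tag{3}$$
Thus $\sigma_1\sigma_2d=|d|$. By independence, $E[\sigma_1\sigma_2(L+x+y)]=0$. Therefore
$$M=E[(1+\sigma_1\sigma_2)C_{12}]=E[C_{12}-|d|].\tag{4}$$

The law of the states given $\sigma_1=\sigma_2$ is feasible for $M_2$, so $M_2\le M$. Conversely, every feasible $\nu$ satisfies
$$E_\nu C_{12}=E(L+x+y)-E_\nu d\ge E[C_{12}+d-2d^+]=M.$$
So $M=M_2$, and (2) gives $T\le M$.

The inequalities $\max(C(u),C(v))\le C(u+v)\le\max(C(u),C(v))+\frac12\log 2$ imply
$$|x|\le\ell_1,\qquad |y|\le\ell_2,\qquad |C_{12}-L|\le\max(\ell_1,\ell_2).\tag{5}$$

Say that user 1 is on side $+$ if $a\ge m_1$, and on side $-$ otherwise. Put
$$\alpha=\frac{a-m_1}{1+a+m_2}\ \text{ on side }+,\qquad \alpha=\frac{m_1-a}{1+a+m_2}\cdot\frac{1+m_2}{1+m_1}\ \text{ on side }-.$$
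Define the side of user 2 and the number $\beta$ symmetrically.

On side $+$ we have $1-\alpha=e^{-2x}$. On side $-$ we have $1-\alpha\ge(1+a)/(1+m_1)$. In both cases,
$$0\le\alpha\le1-e^{-2\ell_1},\qquad 0\le\beta\le1-e^{-2\ell_2}.\tag{6}$$
If the users are on opposite sides, then $d^+=0$. If they are on the same side, (3) gives
$$d^+=\sum_{j\ge1}\frac{\alpha^j\beta^j}{2j}.\tag{7}$$
Each term is a product of a quantity known to user 1 and a quantity known to user 2.

### 4.2 The code

Call a state of user $i$ *regular* if $\ell_i\le L/10$. A user in an irregular state is silent, and nothing is decoded unless both states are regular. Regular states exist only if $L\ge10$, which we assume while describing the code.

Let $J=\lfloor e^{L-1}\rfloor$, and view the block as a measure space of mass one. For each side and each $j\le J$, reserve a slot of mass $1/(2jL)$. The total reserved mass is at most $(1+\log J)/L\le1$. Identify each slot with a unit square carrying uniform measure.

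In slot $j$ of its own side, user 1 *marks* $[0,\alpha^j]\times[0,1]$. In slot $j$ of its own side, user 2 marks $[0,1]\times[0,\beta^j]$. Let $\varphi$ and $\chi$ be the masses marked by users 1 and 2, and let $\omega$ be the mass marked by both. By (6) and (7),
$$L\varphi\le\ell_1,\qquad L\chi\le\ell_2,\qquad 0\le d^+-L\omega\le\frac{e^{2\ell_1}}{2(J+1)}\le\frac{e^{1-0.8L}}2\le\frac1L.\tag{8}$$

The regular received powers form a compact interval. By attenuating its signal, each user can round its received power down to a fine finite grid. The rate bound (9) below is continuous in $(a,b)$, so this costs arbitrarily little. The possible marked sets then generate a finite partition. We assign each cell its proportion of the $n$ channel uses.

On each cell that it marks, a user sends a separate *private* message with a single-user capacity-achieving code. On its entire unmarked set it sends one *common* message with a Gaussian random code. The common rates, normalized by the full block length, are
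$$c_1=\frac L2+x-L\varphi-\frac{3\ell_1^2}{L},\qquad c_2=\frac L2+y-L\chi-\frac{3\ell_2^2}{L}.$$
Each depends only on that user's state. Regularity gives $0<c_i\le0.6L$.

### 4.3 Decoding

The receiver first decodes both common messages from the set marked by neither user. This set has mass $\theta=1-\varphi-\chi+\omega\ge0.8$. The individual multiple-access constraints hold because $\theta C(a)$ and $\theta C(b)$ are at least $0.72L$.

For the sum constraint, put $\tau=(\ell_1^2+\ell_2^2)/L\ge 2/L$. By (5) and (8),
$$\begin{aligned}
\theta C_{12}&=C_{12}-(1-\theta)L-(1-\theta)(C_{12}-L)\\
&\ge L+x+y-d-L\varphi-L\chi+L\omega-2\tau\\
&\ge L+x+y-L\varphi-L\chi-1/L-2\tau\ >\ c_1+c_2.
\end{aligned}$$
There are finitely many rounded state pairs, so one choice of codebooks works for all of them.

The receiver subtracts the common codewords and decodes the private message on every cell marked by exactly one user. The total decoded rate is
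$$\begin{aligned}
c_1+c_2+(\varphi-\omega)C(a)+(\chi-\omega)C(b)
&\ge L+x+y-2L\omega-4\tau\\
&\ge C_{12}+d-2d^+-4\tau\\
&=C_{12}-|d|-4\tau.
\end{aligned}\tag{9}$$

If some state is irregular, then $\ell=\max(\ell_1,\ell_2)>L/10$, so
$$C_{12}\le L+\ell\le11\ell\le110\tau.$$
Thus in every state pair the decoded rate is at least $C_{12}-|d|-110\tau$, up to the arbitrarily small rounding loss. Taking expectations and using (4) proves (a).

### 4.4 Parts (b) and (c)

Write $G_i=PA_i$, and let $\bar a_i$ be a median of $A_i$. Then
$$L=C(P(\bar a_1+\bar a_2)),\qquad \ell_i\le1+\frac12\Big|\log\frac{A_i}{\bar a_1+\bar a_2}\Big|.$$
Also $|\log\bar a_i|\le\sqrt2\,\|\log A_i\|_2$, by the definition of a median. With $A_i=H_i^2$, part (a) gives the first claim in (b).

For power control, let $P_i=P\pi_i$ with $E\pi_i\le1$. Replace $\pi_i$ by $\pi_i'=(1-\epsilon)\pi_i+\epsilon$, where $\epsilon=1/\log P$. The new quantiles of $G_i$ are at least $1-\epsilon$ times the old ones, so $M$ falls by at most $O(\epsilon)$.

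Since $\pi_i'\ge\epsilon$, and $(\log u)^2\le u$ for $u\ge1$, we have
$$\|\log(H_i^2\pi_i')\|_2=O(\log\log P)$$
uniformly in $\pi_i$. Applying (a) to the modified power laws proves the second claim.

For (c), the upper bound is (2). Now put $L=\frac12\log P$ and $\xi=\frac12\log(H_1^2+H_2^2)$, so that $C_{12}=L+\xi+O(1/P)$. Linear programming duality gives functions $x(s_1),y(s_2)$, independent of $P$, such that
$$M_2=L+E[x+y-2d^+]+O(1/P),\qquad d=x+y-\xi.$$
Reserve one slot of mass $d^+(s_1,s_2)/L$ for each state pair. User 1 marks it only in state $s_1$, and user 2 marks it only in state $s_2$. Then $L\omega=d^+$ and $\varphi,\chi=O(1/L)$. For large $P$, the code and calculation above apply with $\ell_1,\ell_2$ replaced by a sufficiently large constant. $\square$

## 5. Proof of Theorem 2

### 5.1 An entropy inequality at fixed noise

The monotonicity theorem of Artstein, Ball, Barthe and Naor [10] compares a sum with its leave-one-out sums. Applied to noisy signals, it makes the noise variance grow with the number of summands. In a multiple access channel the noise variance stays fixed. The next lemma shows that monotonicity survives at fixed noise, up to a factor close to one.

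**Lemma 5.** Let $j\ge1$ and $P>0$. Let $X_1,\dots,X_{j+1}$ be independent centered vectors in $\mathbb R^n$ with finite second moments. For $A\subseteq B=\{1,\dots,j+1\}$, put
$$D_A=D\Big(\sum_{i\in A}X_i+Z\ \Big\|\ \mathcal N\big(0,(1+|A|P)I\big)\Big).$$
Let $Q=jP$ and $\lambda=1+1/j$, and define $\eta$ by
$$\frac1\eta=\sum_{m\ge1}\Big(\frac{1+Q}{\lambda^m+Q}\Big)^2.$$
Then
$$D_B\le\frac{1+\eta}{j+1}\sum_{i\in B}D_{B\setminus i}.\tag{10}$$
Moreover,
$$1+\frac1\eta\ \ge\ (j+1)\,\frac{\log(1+Q)-1}{\log4}.\tag{11}$$

*Proof.* Let $Z_t\sim\mathcal N(0,tI)$ and $Y_A=\sum_{i\in A}X_i+Z_t$. Let $p_A$ be the density of $Y_A$, and define
$$\rho_A=-\nabla\log p_A(Y_A),\qquad \delta_A=\rho_A-\frac{Y_A}{t+|A|P},\qquad \Delta_A(t)=E\|\delta_A\|^2.$$
By de Bruijn's identity, the divergence of $Y_A$ from $\mathcal N(0,(t+|A|P)I)$ has derivative $-\Delta_A(t)/2$. It tends to zero as $t\to\infty$, since $h(Y_A)\ge h(Z_t)$. Hence
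$$D_A=\frac12\int_1^\infty\Delta_A(t)\,dt.$$

Write $\Delta=\Delta_B$, and let $\bar\Delta$ be the average of the $\Delta_{B\setminus i}$. We use two standard facts. First, $E[Z_t|Y_A]=t\rho_A$. Second, the score of an independent sum is the conditional expectation of the score of either smooth summand. We compare $\Delta$ with $\bar\Delta$ under two couplings.

*Shared noise.* Use the same $Z_t$ in every sum. Then $\sum_iY_{B\setminus i}=jY_B+Z_t$, so
$$E\Big[\frac1{j+1}\sum_i\delta_{B\setminus i}\ \Big|\ Y_B\Big]=\rho_B-\frac{jY_B+t\rho_B}{(j+1)(t+Q)}=\frac{t/\lambda+Q}{t+Q}\,\delta_B.$$
Jensen's inequality gives
$$\Delta(t)\le\gamma(t)\bar\Delta(t),\qquad\gamma(t)=\Big(\frac{t+Q}{t/\lambda+Q}\Big)^2.\tag{12}$$

*Separate noises.* Add independent $\mathcal N(0,(t/j)I)$ noise to each $X_i$. The leave-one-out sums now have noise variance $t$, and the full sum has noise variance $\lambda t$. The leave-one-out sums add up to $j$ times the full sum. So, given the full sum, the conditional mean of $\frac1{j+1}\sum_i\delta_{B\setminus i}$ is $\delta_B$ at noise variance $\lambda t$.

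The variance-drop inequality [10, 11] gives
$$E\Big\|\sum_i\delta_{B\setminus i}\Big\|^2\le j\sum_iE\|\delta_{B\setminus i}\|^2.$$
Indeed, these functions have mean zero. In their orthogonal Hoeffding decompositions, each nonempty set of variables occurs in at most $j$ of them, and Cauchy–Schwarz applies to each component. Therefore
$$\lambda\,\Delta(\lambda t)\le\bar\Delta(t).\tag{13}$$

*Combining the bounds.* Define
$$\Phi(t)=\sum_{m\ge0}\Big(\frac{t/\lambda+Q}{\lambda^mt+Q}\Big)^2.$$
This function is decreasing, and it satisfies
$$\Phi(\lambda)=1/\eta,\qquad\gamma(t)\Phi(t)=1+\Phi(\lambda t).$$
Put $v=\min(1,\eta\Phi)$. Then $v=1$ on $[1,\lambda]$ and $v=\eta\Phi$ on $[\lambda,\infty)$. So $v(t)\gamma(t)-v(\lambda t)\le\eta$ for all $t\ge1$.

Apply (12) with weight $v$ and (13) with weight $1-v$:
$$\begin{aligned}
\int_1^\infty\Delta&=\int_1^\infty v\Delta+\int_\lambda^\infty(1-v)\Delta\\
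&\le\int_1^\infty\big[v(t)\gamma(t)+1-v(\lambda t)\big]\bar\Delta(t)\,dt\ \le\ (1+\eta)\int_1^\infty\bar\Delta .
\end{aligned}$$
This proves (10).

Finally, comparison of a decreasing sum with an integral gives
$$1+\frac1\eta\ge\frac1{\log\lambda}\int_1^\infty\Big(\frac{1+Q}{u+Q}\Big)^2\frac{du}u=\frac{(1+Q)^2}{Q^2\log\lambda}\Big[\log(1+Q)-\frac Q{1+Q}\Big].$$
Since $(j+1)\log\lambda\le\log4$, this implies (11). $\square$

### 5.2 Achievability

Following [7], every active user sends one Gaussian codeword at a rate just below $C(kP)/k$. By concavity, $mC(kP)/k\le C(mP)$ for $m\le k$. So all messages are decoded whenever at most $k$ users are active. This gives $T\ge Np\,w_kC(kP)$.

### 5.3 Converse

**The weights.** We have
$$\frac{w_{j+1}}{w_j}=\frac{j+\kappa_j}{j+1}.\tag{14}$$
The sequence $\kappa_j$ is decreasing. To see this for $j<N$, write
$$\frac1{\kappa_j}=\frac{1-p}{(N-j)p}\sum_{m=1}^{j}\frac{f_{j-m}}{f_{j-1}}.$$
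The first factor increases with $j$. So does the sum, by log-concavity of the binomial probabilities. Finally, $\kappa_N=0$.

**Reduction to layers.** Take any sequence of codes with vanishing error. For an active set $A$, let $Y_A$ be the output and let $U^A$ be the collection of decoded bits of the users in $A$.

If $A\subseteq B$, a receiver holding $Y_A$ can simulate $Y_B$ by adding independently generated codewords. We may therefore enlarge $U^A$ to contain every bit of a user in $A$ that is decoded in some larger active set. The throughput does not decrease, and the error probability still vanishes.

For $A\subseteq B$, put
$$\mathcal I(A|B)=\frac1n\big[h(Y_A|U^B)-h(Z)\big]\ge0.$$
By Fano's inequality,
$$\sum_{i\in A}\big(r_i(A)-r_i(B)\big)=\frac1nH(U^A|U^B)\le\mathcal I(A|B)-\mathcal I(A|A)+o(1).$$
Here we used that each bit in $U^B$ either belongs to $U^A$ or belongs to a user outside $A$.

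Define three uniform averages:

- $\bar r_j$ averages $r_i(A)$ over $|A|=j$ and $i\in A$. Set $\bar r_{N+1}=0$.
- $a_j$ averages $\mathcal I(A|A)$ over $|A|=j$.
- $b_j$ averages $\mathcal I(A|B)$ over $A\subset B$ with $|A|=j$ and $|B|=j+1$. Set $b_N=C(NP)$.

Then $j(\bar r_j-\bar r_{j+1})\le b_j-a_j+o(1)$ for all $j\le N$. For $j=N$ this uses Fano's inequality and the Gaussian bound on the unconditional output entropy.

The throughput is
$$Np\sum_jf_{j-1}\bar r_j=Np\sum_jF_j(\bar r_j-\bar r_{j+1}).$$
Since $a_1\ge0$, it is at most
$$Np\Big[w_NC(NP)+\sum_{j=1}^{N-1}(w_jb_j-w_{j+1}a_{j+1})\Big]+o(1).\tag{15}$$

**Terms with $j<k$.** Conditional on $U^B$, the inputs remain independent. Adding an independent vector cannot decrease entropy, so $b_j\le a_{j+1}$. Also $w_j\le w_{j+1}$ by (14). These terms are nonpositive, which settles the case $k=N$.

**Terms with $j\ge k$.** The hypothesis and the monotonicity of $\kappa_j$ give
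$$1+jP\ge e\cdot4^{1/(1-\kappa_j)}.\tag{16}$$
By (11), $1+1/\eta\ge(j+1)/(1-\kappa_j)$. By (14), this is equivalent to
$$(1+\eta)w_{j+1}\le w_j.\tag{17}$$

Fix $B$ of size $j+1$. Condition on $U^B$ and center the inputs. Put
$$V_i=\frac1nE\|X_i-E[X_i|U^B]\|^2\le P.$$
Let $D_A$ be the divergences of Lemma 5 for these conditional laws. For $A\subseteq B$,
$$\mathcal I(A|B)=C(|A|P)-\frac{E D_A}{n}-\frac{\sum_{i\in A}(P-V_i)}{2(1+|A|P)}.$$

Substitute this into $w_jb_j-w_{j+1}a_{j+1}$. By (10) and (17), the divergences contribute a nonpositive amount. Let $z\ge0$ be the average of $P-V_i$ over $B$ and $i\in B$. We obtain
$$\begin{aligned}
w_jb_j-w_{j+1}a_{j+1}\le{}&w_jC(jP)-w_{j+1}C((j+1)P)\\
&-\frac z2\Big[\frac{F_j}{1+jP}-\frac{F_{j+1}}{1+(j+1)P}\Big].
\end{aligned}$$
Since $F_{j+1}/F_j=1+\kappa_j/j$, the bracket is nonnegative exactly when $1+jP\ge1/(1-\kappa_j)$. This follows from (16).

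The remaining terms in (15) telescope, and give $T\le Np\,w_kC(kP)$. $\square$

## 6. Proof of Theorem 3

The Gaussian outer bound follows from Lemma 4, taking $R_i$ to be the pointwise lower limit along the code sequence. The same proof works in the deterministic model, with $R_i=H(X_i)/n$ and $H(Y)\le n\max(n_1,n_2)$.

For achievability, fix $R_1,R_2$ as in (1). In the Gaussian model put $n_i=C(g_i)$. In both models define the slacks and the overload by
$$e_i=n_i-R_i,\qquad d=(R_1+R_2-\max(n_1,n_2))^+.$$
We will use the identities
$$d=\big(\min(R_1,n_2-e_1)-e_2\big)^+,\qquad R_1-d=\min\{R_1,\ \max(n_1,n_2)-R_2\}.\tag{18}$$

### 6.1 The deterministic model

By interleaving channel uses and rounding, we may assume that the $R_i$ are integers. Identify the input of user $i$ with a polynomial in $\mathbb F_2[z]$ of degree less than $n_i$. With message bits $u_j$ and $v_j$, the users send
$$X_1=z^{e_1}\sum_{j<R_1}u_j(z+1)^j,\qquad X_2=(z+1)^{e_2}\sum_{j<R_2}v_jz^j.$$
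Each encoder uses only its own state.

Reducing $X_1+X_2$ modulo $(z+1)^{e_2}$ removes $X_2$. Since $z$ is invertible modulo this polynomial, the receiver obtains every $u_j$ with $j<e_2$.

The coefficients of degree at least $n_2$ are also free of $X_2$. By back-substitution from the top, they determine every $u_j$ with $j\ge n_2-e_1$.

By (18), only $d$ bits of user 1 remain, and the decoded rate meets (1). The argument for user 2 exchanges $z$ and $z+1$. This proves (a).

### 6.2 The Gaussian model

We replace the coprime polynomials $z,z+1$ by the primes $p_1=2$, $p_2=3$. Put $\Lambda=\log\Gamma$. We may assume $\Lambda\ge10$, since otherwise a large enough $c_0$ makes the claim trivial.

Let
$$k_1=\Big\lfloor\frac{e_1}{\log p_1}\Big\rfloor,\qquad t_1=\Big\lfloor\frac{(R_1-\log(2\Lambda))^+}{\log p_2}\Big\rfloor.$$
In each channel use, user 1 sends
$$X_1=\Lambda p_1^{k_1}u_1,\qquad u_1\in\{0,\dots,p_2^{t_1}-1\}.$$
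User 2 does the same with the indices exchanged. Then $0\le X_i\le e^{n_i}/2=\frac12\sqrt{1+g_i}$. Also $X_i=0$ unless $g_i\ge1$. So the power constraints hold.

Each base-$p_2$ digit of $u_1$, and each base-$p_1$ digit of $u_2$, carries a separate message. Each message is coded across time with its own uniform random codebook. Under this ensemble all digits are independent and uniform.

The receiver rounds $Y/\Lambda$ to the nearest integer. By Chebyshev's inequality, it obtains
$$W=p_1^{k_1}u_1+p_2^{k_2}u_2$$
except with probability at most $4/\Lambda^2$. From $W$ it estimates two groups of digits of $u_1$.

*Low digits.* Reduction modulo $p_2^{k_2}$ determines every digit with index $j<k_2$.

*High digits.* We have $W/p_1^{k_1}=u_1+\xi$, where $\xi$ is independent of $u_1$ and
$$0\le\xi\le\frac{3e^{n_2-e_1}}{2\Lambda}.$$
Estimate digit $j$ by $\lfloor(u_1+\xi)/p_2^j\rfloor\bmod p_2$. An error requires a carry into that digit. Since $u_1\bmod p_2^j$ is uniform, the conditional probability of a carry is at most $\xi/p_2^j$. This is less than $2/\Lambda^2$ whenever $p_2^j\ge\Lambda e^{n_2-e_1}$.

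Every digit in these two groups therefore sees a memoryless channel with error probability at most $6/\Lambda^2$. By Fano's inequality and random coding, it supports a fixed rate $\log p_2-O(\Lambda^{-2}\log\Lambda)$, independent of the state pair. There are $O(\Lambda)$ digits, so the total coding loss is $O(1)$. Only finitely many tuples $(k_1,t_1,k_2,t_2)$ occur, so one choice of codebooks works for all states.

It remains to count digits. In total, $t_1\log p_2\ge R_1-\log(6\Lambda)$. If digit $j$ is in neither group, the interval $[j\log p_2,(j+1)\log p_2]$ lies in
$$\big[\,e_2-\log3,\ \ \min(R_1,n_2-e_1)+\log(3\Lambda)\,\big].$$
By (18), these digits account for at most $d+\log(9\Lambda)$ nats. User 1 therefore achieves
$$R_1-d-2\log\Lambda-O(1).$$
Since $\max(n_1,n_2)\ge C_{12}-\frac12\log2$, identity (18) puts this within $2\log\log\Gamma+O(1)$ of the bound (1). The same argument applies to user 2. $\square$

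## 7. What remains open

These theorems do not give the exact finite-SNR capacity for every fading law. Three questions remain:

- What is the analogue of Theorem 1 for three or more users?
- What is the on–off capacity below the threshold of Theorem 2?
- Is the $\log\log\Gamma$ term in Theorem 3 necessary?
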